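\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\title{Laws of superslow diffusion for arbitrary waiting-time distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}
\pacs{05.40.Fb}{Random walks and L\'{e}vy flights}
\pacs{02.50.Ey}{Stochastic processes}

\abstract{
The variance of a decoupled continuous-time random walk is known to grow
as the inverse first (unbiased walk) or second (biased walk) power of the
exceedance probability of waiting times, provided that this probability
varies slowly. We remove this proviso. For an arbitrary waiting-time
distribution we prove that the walk is superslow if and only if this law
holds outside a set of times of zero logarithmic density. The proof rests
on finite-time bounds for the variance and for the size of the exceptional
set, whose constants are best possible in the unbiased case. We also
identify the exceptional times and, for the waiting-time densities
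considered earlier, find the exact leading correction to the law. It is
quadratic in the local tail exponent, with the coefficient $\pi^{2}/6$
for unbiased and $2\pi^{2}/3$ for biased walks.}

\begin{document}

\maketitle

\section{Introduction}
Transport in disordered and complex systems is frequently dominated by long
periods of trapping, and the variance $\sigma^{2}(t)$ of the particle position
then increases sublinearly with time \cite{BG,MK}. The extreme form of such
behavior is \textit{superslow} diffusion, in which $\sigma^{2}(t)/t^{\rho}\to0$
as $t\to\infty$ however small the exponent $\rho>0$ is. It is exhibited, e.g.,
by random walks in a quenched random force field \cite{Sin} and by
continuous-time random walks (CTRWs) whose waiting-time distributions have
logarithmic tails \cite{HW,MS}.

A general law of this diffusion was found by Denisov and Kantz \cite{DK10}. Let
$V(t)$ be the probability that a waiting time exceeds $t$, and let $l_{1}$ and
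$l_{2}$ be the first two moments of a jump. They showed that
\begin{equation}
    \sigma^{2}(t) \sim \left\{\!\! \begin{array}{ll}
    l_{1}^{2}/V^{2}(t), & l_{1} \neq 0 \\[4pt]
    l_{2}/V(t), & l_{1} = 0
    \end{array} \right.
\label{law}
\end{equation}
as $t\to\infty$ if the waiting-time density satisfies
\begin{equation}
    p(\tau) \sim h(\tau)/\tau \quad (\tau\to\infty)
\label{p}
\end{equation}
with a slowly varying function $h$, i.e., $h(\mu\tau)\sim h(\tau)$ for all
$\mu>0$. Their Tauberian argument needs only the resulting slow variation of
$V$. The higher moments and limiting densities were later obtained for the same
waiting times \cite{DK11}, including walks with heavy-tailed jumps
\cite{DYBKL,DBK}.

In probability theory, sums with slowly varying tails go back to Darling
\cite{Dar}. Local limit and renewal theorems for them are given in
refs.~\cite{Nag,AB}, and a subsequential form of Darling's theorem in
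ref.~\cite{Pav}. For general waiting times, Erickson's inequality \cite{Eri}
determines the renewal function, and hence the growth of the unbiased variance,
within a factor of two. Very recently, Kevei \cite{Kev} proved that the product
of $V$ and the renewal function can have a positive limit only if $V$ varies
regularly. In particular, the limit equals 1 only if $V$ varies slowly (this
case is credited there to Totik).

Slow variation therefore cannot simply be dropped from eq.~(\ref{law}). On the
other hand, it does not follow from the definition of superslow diffusion. This
raises two questions: which law is obeyed by a superslow walk about which
nothing else is known, and how accurate is it? In this letter we show that
\textit{every} superslow decoupled CTRW obeys eq.~(\ref{law}) at almost all
times, in the sense of logarithmic density, and that no other decoupled CTRW
does. We derive sharp finite-time bounds that hold for all waiting-time
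distributions and, under the condition (\ref{p}), calculate the leading error
of the law.

\section{Description of the model}
We consider the decoupled CTRW \cite{MW}
\begin{equation}
    X(t) = \sum_{n=1}^{N(t)} x_{n},
\label{X}
\end{equation}
where $N(t)$ is the largest $n$ for which $t_{n}=\tau_{1}+\dots+\tau_{n}\leq t$
($t_{0}=0$). The waiting times $\tau_{n}\in(0,\infty)$ are independent and
identically distributed. They need not have a density, and we assume only that
$V(t)=\Pr\{\tau_{1}>t\}>0$ for all $t$, so that eq.~(\ref{law}) makes sense. We
write $F=1-V$, consider times at which $F(t)>0$, and often omit the argument
$t$. The jumps $x_{n}$ are identically distributed and independent of each
other and of the waiting times, with $l_{1}^{2}<l_{2}<\infty$. Conditioning on
$N$ gives
\begin{equation}
    \sigma^{2} = (l_{2}-l_{1}^{2})\langle N\rangle
    + l_{1}^{2}\big(\langle N^{2}\rangle-\langle N\rangle^{2}\big).
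\label{var}
\end{equation}
The renewal function is $U(t)=1+\langle N(t)\rangle=\sum_{n\geq0}
\Pr\{t_{n}\leq t\}$. Its $k$-fold Stieltjes convolution is a binomial moment of
the number of jumps,
\begin{align}
    U_{k}(t) &= \sum_{n\geq0}\binom{n+k-1}{k-1}\Pr\{N\geq n\}
    \nonumber\\
    &= \left\langle\binom{N+k}{k}\right\rangle .
\label{Uk}
\end{align}

Following the idea that the longest waiting time dominates \cite{Dar}, we
compare $N$ with the number $G$ of waiting times that precede the first one
exceeding $t$. Clearly, $N\leq G$ and $\Pr\{G=n\}=VF^{n}$. Replacing $N$ by $G$
in eq.~(\ref{var}), we obtain the reference variance
\begin{equation}
    \sigma_{0}^{2}(t) = l_{2}\frac{F}{V} + l_{1}^{2}\frac{F^{2}}{V^{2}},
\label{s0}
\end{equation}
which is asymptotic to the right-hand side of eq.~(\ref{law}). Hence this law
holds along a sequence of times tending to infinity if and only if the relative
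error
\begin{equation}
    R(t) = 1-\sigma^{2}(t)/\sigma_{0}^{2}(t)
\label{R}
\end{equation}
tends to zero along it.

To express $R$ in a convenient form, let $\xi_{1},\xi_{2},\dots$ be independent
copies of $\tau_{1}/t$ conditioned on $\tau_{1}\leq t$, and let
$q_{n}=\Pr\{\xi_{1}+\dots+\xi_{n}>1\}$. Then
\begin{equation}
    \Pr\{N\geq n\} = F^{n}(1-q_{n}).
\label{Nn}
\end{equation}
The variable $Y=t_{G}/t$ is distributed as a sum of $G$ terms $\xi_{i}$, with
$G$ independent of these terms. The probability that the sum of $k$ independent
copies of $Y$ exceeds 1 is therefore
\begin{equation}
    \Delta_{k} = \sum_{n\geq0} b_{n}q_{n}, \quad
    b_{n} = \binom{n+k-1}{k-1}V^{k}F^{n},
\label{Dk}
\end{equation}
where $\sum_{n}b_{n}=1$. Equations (\ref{Uk}) and (\ref{Nn}) now yield
\begin{equation}
    V^{k}U_{k} = 1-\Delta_{k}.
\label{UD}
\end{equation}
Taking $k=1$ and $k=2$, we find $\langle N\rangle=(F-\Delta_{1})/V$ and
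$\langle N^{2}\rangle-\langle N\rangle^{2}=2U_{2}-U-U^{2}=(F-B)/V^{2}$, where
\begin{equation}
    B = 2\Delta_{2}-2\Delta_{1}+\Delta_{1}^{2}-V\Delta_{1}.
\label{B}
\end{equation}
Substitution into eq.~(\ref{var}) leads to the exact relation
\begin{equation}
    FR = \theta\Delta_{1}+(1-\theta)B, \quad
    \theta = \frac{(l_{2}-l_{1}^{2})V}{(l_{2}-l_{1}^{2})V+l_{1}^{2}}.
\label{FR}
\end{equation}
Here $\theta=1$ if $l_{1}=0$, and $\theta\to0$ as $t\to\infty$ otherwise. If
the sum of two copies of $Y$ is at most 1, so is each of them. Thus
$1-\Delta_{2}\leq(1-\Delta_{1})^{2}$, and eq.~(\ref{B}) gives
$F\Delta_{1}\leq B\leq2\Delta_{2}$. Consequently,
\begin{equation}
    \Delta_{1} \leq R \leq 2\Delta_{2}/F.
\label{RD}
\end{equation}
In particular, $\sigma^{2}(t)\leq\sigma_{0}^{2}(t)$ for every walk and at every
time.

Finally, we measure a set of times $E$ by $|E|_{T}=\int_{E\cap[1,T]}dt/t$. The
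upper and lower limits of $|E|_{T}/\ln T$ as $T\to\infty$ are its upper and
lower \textit{logarithmic densities}.

\section{Laws of superslow diffusion}
We begin with a lower bound for the moments (\ref{Uk}). For $0<\alpha<1$ we
introduce the envelope
\begin{equation}
    V_{\alpha}(t) = \sup_{0<s\leq t}(s/t)^{\alpha}V(s) \geq V(t)
\label{Va}
\end{equation}
and the set $E_{\alpha}=\{t: V_{\alpha}(t)>V(t)\}$. A time $t$ belongs to
$E_{\alpha}$ if $V$ has decreased by more than the power law $t^{-\alpha}$ does
over some interval ending at $t$.

Every time $x\geq0$ lies in exactly one interval $[t_{n},t_{n+1})$, so that
$\int_{[0,x]}dU(s)V(x-s)=1$. Let us fix $t$, put $A=t^{\alpha}V_{\alpha}(t)$
and take $0<z\leq t$. We multiply this identity by $(z-x)^{\alpha-1}$ and
integrate over $0<x<z$. Since $V(s)\leq As^{-\alpha}$ for $0<s\leq t$,
\begin{align}
    \frac{z^{\alpha}}{\alpha}
    &= \int_{[0,z)}dU(s)\int_{s}^{z}dx\,(z-x)^{\alpha-1}V(x-s)
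    \nonumber\\
    &\leq A\,\Gamma(\alpha)\Gamma(1-\alpha)\,U(z).
\label{Abel}
\end{align}
Thus $U(z)\geq z^{\alpha}/[A\Gamma(1-\alpha)\Gamma(1+\alpha)]$ on $[0,t]$. (A
comparison with power functions in the renewal equation is also the key step in
ref.~\cite{Kev}.) Because the convolution is commutative, this bound can be
inserted into the $k$ factors of $U_{k}$ one at a time. The $k$-fold
convolution of $z^{\alpha}/\Gamma(1+\alpha)$ is
$z^{k\alpha}/\Gamma(1+k\alpha)$, and together with eq.~(\ref{UD}) we obtain
\begin{equation}
    \frac{c_{k}(\alpha)}{V_{\alpha}^{k}(t)} \leq U_{k}(t)
    \leq \frac{1}{V^{k}(t)},
\label{sand}
\end{equation}
where, by the product formula for the gamma function,
\begin{align}
    c_{k}(\alpha) &= \frac{1}{\Gamma^{k}(1-\alpha)\Gamma(1+k\alpha)}
    \nonumber\\
    &= \prod_{j\geq1}\Big(1-\frac{\alpha}{j}\Big)^{k}
    \Big(1+\frac{k\alpha}{j}\Big).
\label{ck}
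\end{align}
Note that $c_{1}(\alpha)=\sin(\pi\alpha)/(\pi\alpha)$. On $[0,1]$ the function
$(1-y)^{k}(1+ky)$ has the derivative $-k(k+1)y(1-y)^{k-1}$, so it lies in
$[0,1]$ and is at least $1-k(k+1)y^{2}/2$. Using
$\prod_{j}(1-a_{j})\geq1-\sum_{j}a_{j}$ for $a_{j}\in[0,1]$, we conclude that
\begin{equation}
    \Delta_{k}(t) \leq 1-c_{k}(\alpha)
    \leq \frac{\pi^{2}}{12}k(k+1)\alpha^{2}
    \quad (t\notin E_{\alpha}).
\label{Dbound}
\end{equation}
According to eqs.~(\ref{FR}) and (\ref{RD}), at all times $t\notin E_{\alpha}$
the error of the law then satisfies
\begin{equation}
    0 \leq F(t)R(t) \leq \left\{\!\! \begin{array}{ll}
    \pi^{2}\alpha^{2}, & l_{1} \neq 0 \\[4pt]
    1-\dfrac{\sin\pi\alpha}{\pi\alpha}, & l_{1} = 0.
    \end{array} \right.
\label{Rbound}
\end{equation}

The size of $E_{\alpha}$ can be estimated by the rising sun argument of Riesz
\cite{Rie}. The function $g(u)=-\ln V(e^{u})$ is non-negative and
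non-decreasing, and so is
\begin{equation}
    g_{\alpha}(u) = -\ln V_{\alpha}(e^{u})
    = \inf_{r\geq0}\,[g(u-r)+\alpha r].
\label{ga}
\end{equation}
For $v>0$, splitting the infimum at $r=v$ shows that $g_{\alpha}(u+v)$ is the
smaller of $g_{\alpha}(u)+\alpha v$ and a number not less than $g(u)$. Hence
$g_{\alpha}$ is Lipschitz continuous, and its right derivative equals $\alpha$
wherever $g_{\alpha}(u)<g(u)$, i.e., wherever $e^{u}\in E_{\alpha}$.
Integrating the derivative, we get $\alpha|E_{\alpha}|_{T}\leq
g_{\alpha}(\ln T)$. By eqs.~(\ref{Va}) and (\ref{sand}), this implies
\begin{equation}
    |E_{\alpha}|_{T} \leq \frac{1}{\alpha}
    \min\left\{\ln\frac{1}{V(T)},\;
    \ln\frac{U(T)}{c_{1}(\alpha)}\right\}.
\label{Ebound}
\end{equation}
The bounds (\ref{Rbound}) and (\ref{Ebound}) contain no asymptotic terms and
hold for every waiting-time distribution.

They also apply to subdiffusion. If $l_{1}=0$ and $\sigma^{2}(t)\leq
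t^{\rho+o(1)}$ with $\rho<\alpha<1$, then
\begin{equation}
    \frac{\sin\pi\alpha}{\pi\alpha} \leq
    V(t)\left[1+\frac{\sigma^{2}(t)}{l_{2}}\right] \leq 1
\label{Barry}
\end{equation}
on a set of lower logarithmic density at least $1-\rho/\alpha$. This statement
is modeled on Barry's form of the $\cos\pi\rho$ theorem for entire functions
\cite{Bar}, in which the same density appears.

Next we determine at which times the law fails. For this purpose we define
\begin{equation}
    m(t) = \int_{0}^{t}ds\,V(s), \quad
    \delta(t) = 1-\frac{tV(t)}{m(t)} \in [0,1).
\label{delta}
\end{equation}
The mean of $Y$ is $(F/V)\langle\xi_{1}\rangle=(m-tV)/(tV)=\delta/(1-\delta)$.
Markov's inequality then gives $\Delta_{2}\leq\min\{1,2\delta/(1-\delta)\}
\leq3\delta$. (Erickson's bound $U\geq t/m$ \cite{Eri} is the related statement
$\Delta_{1}\leq\delta$.)

For an estimate in the opposite direction, we write $\langle e^{-Y}\rangle=
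1/(1+\varphi)$ with $\varphi=(F/V)\langle1-e^{-\xi_{1}}\rangle$. Since
$\xi_{1}\leq1$, we have $\varphi\geq\langle Y\rangle/2$, and so
$\langle1-e^{-Y}\rangle\geq\delta/2$. But $1-e^{-Y}\leq\min\{Y,1\}$, and
therefore $\Pr\{Y>\delta/4\}\geq\delta/4$. Moreover, once the partial sums
forming $Y$ have exceeded a level $y$, the remaining terms add up to an
independent copy of $Y$. This gives the known inequality \cite{Bro}
$\Pr\{Y>y+y'\}\geq\Pr\{Y>y\}\Pr\{Y>y'\}$. Applying it to
$\lceil4/\delta\rceil\leq5/\delta$ steps of size $\delta/4$ and using
eq.~(\ref{RD}), we arrive at
\begin{equation}
    (\delta/4)^{5/\delta} \leq \Delta_{1} \leq R \leq 6\delta/F.
\label{crit}
\end{equation}
The left-hand side is an increasing function of $\delta\in(0,1)$. Thus,
\textit{the law (\ref{law}) holds along a given sequence of times if and only
if $m(t)\sim tV(t)$ along this sequence.} By Karamata's theorem and its
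converse \cite{BGT}, $m(t)\sim tV(t)$ holds without restriction on $t$ exactly
when $V$ varies slowly. For unbiased walks this special case is known
\cite{DK10,Kev}.

We can now compare the following three properties:

\smallskip\noindent
(i) the walk is superslow;

\noindent
(ii) $\ln V(t)/\ln t\to0$ as $t\to\infty$;

\noindent
(iii) the law (\ref{law}) holds as $t\to\infty$ outside a set of zero
logarithmic density.
\smallskip

Since $\sigma^{2}\leq\sigma_{0}^{2}$, property (ii) implies (i). If (i) holds,
then $\ln U(T)=o(\ln T)$ by eq.~(\ref{var}), and eq.~(\ref{Ebound}) shows that
every $E_{\alpha}$ has zero density. We choose $T_{2}<T_{3}<\dots$, tending to
infinity, such that $|E_{1/j}|_{T}\leq(\ln T)/j$ for all $T\geq T_{j}$, and let
$E$ be the union of the sets $E_{1/j}\cap[T_{j},T_{j+1})$. As $E_{\alpha}$
grows when $\alpha$ decreases, $|E|_{T}\leq|E_{1/j}|_{T}\leq(\ln T)/j$ for
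$T_{j}\leq T<T_{j+1}$. So $E$ has zero density, while $R\to0$ outside $E$ by
eq.~(\ref{Rbound}). This proves (iii).

Finally, let (iii) hold. By eq.~(\ref{crit}), the bounded function $\delta(t)$
tends to zero outside a set of zero density. The identity
\begin{equation}
    \int_{1}^{T}\frac{dt}{t}\,\delta(t) = \ln\frac{Tm(1)}{m(T)}
\label{intdelta}
\end{equation}
then yields $\ln[T/m(T)]=o(\ln T)$. For $T=t/V(t)$ we have $m(T)\leq
t+TV(t)=2t$, i.e., $1/V(t)\leq2T/m(T)$. Hence $\ln(1/V)=o[\ln t+\ln(1/V)]$,
which is (ii).

We have thus proved that \textit{for an arbitrary waiting-time distribution the
properties (i), (ii) and (iii) are equivalent.} This equivalence, with the
bounds (\ref{Rbound}) and (\ref{Ebound}) as its quantitative form, is our
central result. It also classifies the laws of superslow diffusion. Up to
asymptotic equivalence outside sets of zero logarithmic density, they are
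precisely the non-decreasing unbounded functions $f$ with $\ln f(t)/\ln t\to0$.
Indeed, any such $f$, taken right-continuous, is realized by choosing
$V=l_{2}/f$ or, in the biased case, $V=|l_{1}|/\sqrt{f}$ at large $t$.

The result extends to the distribution of the particle position. Except with
probability $\Delta_{1}$, $X(t)$ equals $x_{1}+\dots+x_{G}$, whose
characteristic function is $V/[1-F\langle e^{i\omega x_{1}}\rangle]$. This
function tends to $1/(1+l_{2}\omega^{2}/2)$ after the rescaling
$\omega\to\omega\sqrt{V}$ if $l_{1}=0$, and to $1/(1-il_{1}\omega)$ after
$\omega\to\omega V$ otherwise. The two-sided and one-sided exponential limits
of ref.~\cite{DK11} therefore hold, in the sense of weak convergence outside
$E$, for every superslow walk.

The same tools cover all super-heavy-tailed distributions, i.e., those with no
finite moment of positive order. This condition is equivalent to
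$\liminf_{t\to\infty}\ln(1/V)/\ln t=0$ and is weaker than (ii). Under it we can
choose $T_{j}\to\infty$ with $\ln T_{j-1}\leq(\ln T_{j})/j$ and
$\ln[1/V(T_{j})]\leq(\ln T_{j})/j^{2}$. By eqs.~(\ref{Rbound}) and
(\ref{Ebound}), the law holds on the union of the sets
$(T_{j-1},T_{j}]\setminus E_{1/j}$, which has upper density 1. Conversely, a
finite moment of order $\rho\in(0,1)$ gives $m(T)=O(T^{1-\rho})$. Then
eq.~(\ref{intdelta}) forces $\delta\geq\rho/2$, and so keeps $R$ away from
zero, on a set of lower density at least $\rho/2$. Hence the tails are
super-heavy if and only if the law holds on a set of upper logarithmic density
1.

We end this section by noting that the criterion $m(t)\sim tV(t)$ and the
equivalence of (ii) and (iii) do not require decoupling. Let the pairs
$(\tau_{n},x_{n})$ be independent copies of an arbitrary pair with
$l_{1}^{2}<l_{2}<\infty$. We write $X=l_{1}(N+1)+Z-x_{N+1}$, where
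$Z=\sum_{n\leq N+1}(x_{n}-l_{1})$. Since $N+1$ is a stopping time, Wald's
identities give $\langle Z\rangle=0$, $\langle Z^{2}\rangle=(l_{2}-l_{1}^{2})U$
and $\langle x_{N+1}^{2}\rangle\leq K^{2}+U\langle x_{1}^{2}
\mathbf{1}_{|x_{1}|>K}\rangle$ for any $K>0$. Thus $\langle
x_{N+1}^{2}\rangle=o(U)$. Using $U\leq1/V$, we find
$V\sigma^{2}=l_{2}(1-\Delta_{1})+o(1)$ if $l_{1}=0$ and
$V^{2}\sigma^{2}=l_{1}^{2}(1-B)+o(1)$ otherwise. The law therefore holds along
the same sequences of times as for the decoupled walk.

\section{Correction to the diffusion laws}
We now return to the decoupled walk, assume the condition (\ref{p}), and
calculate the leading term of $R(t)$. It will be expressed through the local
tail exponent $\epsilon(t)=h(t)/V(t)$, which tends to zero \cite{BGT}. We need
the asymptotics of $q_{n}$ when $t\to\infty$, $n\geq2$ and
$\lambda=nh(t)\to0$. As in ref.~\cite{AB}, where the estimate
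$q_{n}=O(\lambda)$ appears for integer waiting times, we shall single out the
largest term of the sum.

By the uniform convergence theorem for slowly varying functions \cite{BGT}, the
density of $\xi_{1}$ is $f_{\xi}(y)=h(t)[1+o(1)]/y$ uniformly on each interval
$[y_{0},1]$ with $y_{0}>0$. By Karamata's theorem,
$\langle\sqrt{\xi_{1}}\rangle\sim2h(t)$. Since the square root is subadditive,
Markov's inequality shows that for large $t$, all $n$ and all $z>0$
\begin{equation}
    \Pr\{\xi_{1}+\dots+\xi_{n}>z\} \leq 3nh/\sqrt{z}.
\label{Mar}
\end{equation}

Let $Q(z,y)$ be the probability that $\xi_{1},\dots,\xi_{n-1}$ are all less
than $y$ and that their sum exceeds $z$. For fixed $y,z\in(0,1)$,
\begin{equation}
    Q(z,y) = (n-1)h\,[\ln^{+}(y/z)+o(1)],
\label{Q}
\end{equation}
where $\ln^{+}=\max\{\ln,0\}$. The lower bound follows by considering the event
that exactly one term exceeds $z$ and this term is less than $y$. For the upper
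bound we fix $0<a<z/2$. The probability that some term lies in $(z-2a,y)$ is at
most $(n-1)h\{\ln^{+}[y/(z-2a)]+o(1)\}$. Otherwise all terms are at most
$z-2a$. The first partial sum exceeding $a$ is then at most $z-a$, and the
subsequent terms must add up to more than $a$. By independence and
eq.~(\ref{Mar}), this has probability at most $9(n-1)^{2}h^{2}/a=o[(n-1)h]$.
Letting $a\to0$ proves eq.~(\ref{Q}).

Suppose now that $\xi_{1}+\dots+\xi_{n}>1$. If all terms are at most $1/5$, the
sum contains three successive blocks each exceeding $1/5$, because each of the
first two can be stopped at a value not above $2/5$. By eq.~(\ref{Mar}), this
has probability at most $(3\sqrt{5}\lambda)^{3}$. In the remaining case we
condition on the largest term, which is almost surely unique for large $t$.
This gives
\begin{equation}
    q_{n} = n\int_{1/5}^{1}dy\,f_{\xi}(y)\,Q(1-y,y) + O(\lambda^{3}).
\label{qsplit}
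\end{equation}
The bound $Q(1-y,y)\leq3(n-1)h/\sqrt{1-y}$ permits the use of dominated
convergence, and the resulting integral is
\begin{equation}
    \int_{1/2}^{1}\frac{dy}{y}\ln\frac{y}{1-y}
    = -\int_{0}^{1}dr\,\frac{\ln r}{1+r} = \frac{\pi^{2}}{12}.
\label{int}
\end{equation}
Therefore,
\begin{equation}
    q_{n} \sim \frac{\pi^{2}}{12}\,n(n-1)h^{2}(t).
\label{qn}
\end{equation}
This holds along every sequence of pairs $(t,n)$ with $t\to\infty$, $n\geq2$
and $\lambda\to0$, and hence uniformly in this regime. The same estimates give
$q_{n}\leq Cn(n-1)h^{2}$ for large $t$ and $\lambda\leq1$, with a constant
$C\geq2$. This inequality extends to all $n$ because $q_{0}=q_{1}=0$ and
$q_{n}\leq1$.

It remains to perform the summation in eq.~(\ref{Dk}). The negative binomial
weights satisfy $\sum_{n}b_{n}n(n-1)=k(k+1)F^{2}/V^{2}$ and
$\sum_{n}b_{n}n^{3}=O(V^{-3})$. For fixed $K$ and $n\leq K/V$ we have
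$\lambda\leq K\epsilon\to0$, so eq.~(\ref{qn}) applies. The terms with $n>K/V$
contribute $O(\epsilon^{2}/K)$ both to $\Delta_{k}$ and to
$h^{2}\sum_{n}b_{n}n(n-1)$. Letting first $t$ and then $K$ tend to infinity, we
obtain
\begin{equation}
    \Delta_{k}(t) \sim \frac{\pi^{2}}{12}\,k(k+1)\,\epsilon^{2}(t).
\label{Das}
\end{equation}
In particular, $B\sim2\pi^{2}\epsilon^{2}/3$, and eq.~(\ref{FR}) yields
\begin{equation}
    1-\frac{\sigma^{2}(t)}{\sigma_{0}^{2}(t)} \sim
    \left\{\!\! \begin{array}{ll}
    2\pi^{2}\epsilon^{2}(t)/3, & l_{1} \neq 0 \\[4pt]
    \pi^{2}\epsilon^{2}(t)/6, & l_{1} = 0.
    \end{array} \right.
\label{corr}
\end{equation}

This refinement of eq.~(\ref{law}) requires nothing beyond the assumptions of
ref.~\cite{DK10}. No term linear in $\epsilon$ appears, because at least two
waiting times shorter than $t$ are needed to make $N$ differ from $G$. We also
note that the coefficient in eq.~(\ref{Das}) is the same as in the general
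bound (\ref{Dbound}).

\section{Illustrative examples}
We first revisit the class of distributions from ref.~\cite{DK10} with
\begin{equation}
    V(t) = \bigg(\frac{\ln\eta}{\ln(\eta+t)}\bigg)^{r-1}
    \quad (r>1,\ \eta>1).
\label{ex1}
\end{equation}
Here $\epsilon(t)\sim(r-1)/\ln t$, and for $l_{1}=0$ eq.~(\ref{corr}) becomes
\begin{equation}
    \frac{\sigma^{2}(t)}{l_{2}} = \frac{1}{V(t)}-1
    -[1+o(1)]\frac{\pi^{2}(r-1)^{2}}{6\ln^{r-1}\eta}\ln^{r-3}t.
\label{ex1var}
\end{equation}
The absolute error of the law changes its character at $r=3$. The difference
$l_{2}/V-\sigma^{2}$ tends to $l_{2}$ for $r<3$, tends to
$l_{2}[1+2\pi^{2}/(3\ln^{2}\eta)]$ for $r=3$, and diverges for $r>3$.

The second example shows that the exceptional set cannot be avoided and that
our bounds are sharp. We fix $0<\beta<1$ and put $V(t)=1$ for $t\leq1$. For
$t>1$ we let $-d\ln V/d\ln t$ equal $\beta$ when $\ln t$ lies in one of the
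intervals $I_{j}=[j^{3},j^{3}+j]$ ($j=1,2,\dots$), and zero otherwise. Then
\begin{equation}
    \ln\frac{1}{V(t)} \sim \frac{\beta}{2}\ln^{2/3}t,
\label{ex2}
\end{equation}
so the walk is superslow. Since $t^{\beta}V(t)$ is non-decreasing, the set
$E_{\beta}$ is empty.

Let $t\to\infty$ in such a way that $\ln t$ stays in $I_{j}$ at a distance of
at least $\sqrt{j}$ from its ends. The ratio $V(ty)/V(t)$ then tends to
$y^{-\beta}$ for every $y>0$ and is bounded by $\max\{1,y^{-\beta}\}$. Hence
the Laplace--Stieltjes transform of $V^{k}(t)U_{k}(ty)$ with respect to $y$
satisfies
\begin{equation}
    \bigg[s\int_{0}^{\infty}dy\,e^{-sy}\frac{V(ty)}{V(t)}\bigg]^{-k}
    \to \frac{s^{-k\beta}}{\Gamma^{k}(1-\beta)}.
\label{LT}
\end{equation}
By the extended continuity theorem for Laplace transforms \cite{Fel},
$V^{k}(t)U_{k}(ty)\to c_{k}(\beta)y^{k\beta}$. Thus the constants $c_{k}$ in
eq.~(\ref{sand}) cannot be increased, and the unbiased bound in
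eq.~(\ref{Rbound}) is attained in the limit. At these times
\begin{equation}
    \sigma^{2}(t) \sim \frac{\sin\pi\beta}{\pi\beta}\,\frac{l_{2}}{V(t)}
    \quad (l_{1}=0).
\label{ex2var}
\end{equation}
The law (\ref{law}) fails here by a factor that is arbitrarily small when
$\beta$ is close to 1. Moreover, $\sigma^{2}(\mu t)/\sigma^{2}(t)\to
\mu^{\beta}$, so a superslow variance need not vary slowly.

For any $\alpha<\beta$, the unbiased inequality in eq.~(\ref{Rbound}) is
violated at all sufficiently large times of this kind. Their logarithmic
measure up to $T$ is asymptotic to $\beta^{-1}\ln[1/V(T)]$. As $\beta$ can be
arbitrarily close to $\alpha$, the factor $1/\alpha$ in eq.~(\ref{Ebound})
cannot be reduced, even among superslow walks.

If we instead place the left ends of $I_{j}$ at $\beta j^{2}/(2\rho)$ with
$0<\rho<\alpha<\beta$, then eq.~(\ref{sand}) gives
$\sigma^{2}(t)=t^{\rho+o(1)}$ for $l_{1}=0$. The same argument shows that
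eq.~(\ref{Barry}) fails on a set of density $\rho/\beta$. The density
$1-\rho/\alpha$ is therefore also best possible.

In the biased case the example gives $R\to1-2c_{2}(\beta)+c_{1}^{2}(\beta)$,
which behaves as $2\pi^{2}\beta^{2}/3$ for small $\beta$. So the biased bound
in eq.~(\ref{Rbound}) has the correct order, although we do not claim that its
constant is optimal.

\section{Conclusions}
We have determined the range of validity of the Denisov--Kantz law in the
decoupled continuous-time random walk model with arbitrary waiting times. The
law holds outside a set of times of zero logarithmic density if and only if the
walk is superslow, and it holds along a given sequence of times if and only if
$m(t)\sim tV(t)$ along that sequence. Slow variation of the exceedance
probability is needed only to remove the exceptional set. The error of the law
and the size of this set obey explicit finite-time bounds, which are sharp for
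unbiased walks. Finally, for the waiting-time densities originally considered,
we have found the leading relative deviation from the reference variance
$\sigma_{0}^{2}$. It is quadratic in the local tail exponent and four times
larger for biased than for unbiased diffusion.

\begin{thebibliography}{99}

\bibitem{BG}
Bouchaud J.-P. and Georges A., \textit{Phys. Rep.}, \textbf{195} (1990) 127.

\bibitem{MK}
Metzler R. and Klafter J., \textit{Phys. Rep.}, \textbf{339} (2000) 1.

\bibitem{Sin}
Sinai Ya. G., \textit{Theory Probab. Appl.}, \textbf{27} (1982) 256.

\bibitem{HW}
Havlin S. and Weiss G. H., \textit{J. Stat. Phys.}, \textbf{58} (1990) 1267.

\bibitem{MS}
Meerschaert M. M. and Scheffler H.-P., \textit{Stoch. Process. Appl.},
\textbf{116} (2006) 1215.

\bibitem{DK10}
Denisov S. I. and Kantz H., \textit{EPL}, \textbf{92} (2010) 30001.

\bibitem{DK11}
Denisov S. I. and Kantz H., \textit{Phys. Rev. E}, \textbf{83} (2011) 041132.

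\bibitem{DYBKL}
Denisov S. I., Yuste S. B., Bystrik Yu. S., Kantz H. and Lindenberg K.,
\textit{Phys. Rev. E}, \textbf{84} (2011) 061143.

\bibitem{DBK}
Denisov S. I., Bystrik Yu. S. and Kantz H., \textit{Phys. Rev. E}, \textbf{87}
(2013) 022117.

\bibitem{Dar}
Darling D. A., \textit{Trans. Amer. Math. Soc.}, \textbf{73} (1952) 95.

\bibitem{Nag}
Nagaev S. V., \textit{Theory Probab. Appl.}, \textbf{56} (2012) 166.

\bibitem{AB}
Alexander K. S. and Berger Q., \textit{Electron. J. Probab.}, \textbf{21}
(2016) No.~66.

\bibitem{Pav}
Pavlenkov V., \textit{Subsequential version of Breiman's conjecture},
arXiv:2610.29551 (2026).

\bibitem{Eri}
Erickson K. B., \textit{Trans. Amer. Math. Soc.}, \textbf{185} (1973) 371.

\bibitem{Kev}
Kevei P., \textit{The Dynkin--Lamperti problem}, arXiv:2611.37249 (2026).

\bibitem{MW}
Montroll E. W. and Weiss G. H., \textit{J. Math. Phys.}, \textbf{6} (1965) 167.

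\bibitem{Rie}
Riesz F., \textit{J. London Math. Soc.}, \textbf{7} (1932) 10.

\bibitem{Bar}
Barry P. D., \textit{Quart. J. Math. Oxford (2)}, \textbf{14} (1963) 293.

\bibitem{Bro}
Brown M., \textit{Ann. Probab.}, \textbf{18} (1990) 1388.

\bibitem{BGT}
Bingham N. H., Goldie C. M. and Teugels J. L., \textit{Regular Variation}
(Cambridge University Press, Cambridge) 1987, sects.~1.2, 1.5 and 1.6.

\bibitem{Fel}
Feller W., \textit{An Introduction to Probability Theory and its Applications},
Vol.~2, 2nd edition (Wiley, New York) 1971, sect.~XIII.1.

\end{thebibliography}

\end{document}
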